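\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{First Order Transition in Resonant Fermi-Bose Mixtures with Heavy Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground state energy of a three-dimensional mixture of light fermions and heavy hard-sphere bosons in the limit of large mass ratio, by proving matching upper and lower bounds. The dilute mixture gives way to self-bound matter at the interspecies scattering length $a_{cr}=-c\,a_{bb}(m_F/m_B)^{2/5}$, where $a_{bb}$ is the boson scattering length. Published hard-sphere data give $c\approx3.7$--$3.9$. We prove that the transition is first order in this limit: the energy has a kink and the contact jumps. The new phase is not paired. Nearly all bosons are bound, by a vanishing fraction of the fermions.
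\end{abstract}

\maketitle

Interspecies Feshbach resonances allow the attraction in a Fermi-Bose mixture to be tuned at will \cite{Stan04,Inouye04}, and a condensate immersed in a Fermi gas has now been converted into a degenerate molecular gas \cite{Duda23}. For broad resonances, Song, Mashayekhi and Zhou \cite{Song10} proposed that the Fermi gas-condensate mixture ceases to be the ground state through a first order transition into a fully paired state. They regarded their theory as quantitative for heavy bosons, where it gives critical couplings $k_F|a_{bf}|\sim\pi/\ln(m_B/m_F)$. Dukelsky {\it et al.} \cite{Dukelsky11} then showed that the Pauli principle excludes that paired state.

Other studies have relied on different approximations. $T$-matrix theory gives a continuous loss of the condensate \cite{Fratini10}, whereas an effective-potential analysis \cite{Ludwig11} and fixed-node simulations \cite{Bertaina13} give a first order transition. Mean-field theory predicts collapse \cite{Molmer98,Viverit00}. Self-bound droplets were found in second order perturbation theory by Rakshit {\it et al.} \cite{Rakshit19}, and across the resonance by Foster {\it et al.} \cite{Foster26}. The latter work, which is the closest to ours, finds that a first order transition to droplets preempts dimer formation. It uses an approximately evaluated ansatz with mean-field boson repulsion, and its droplet densities at unitarity diverge for heavy bosons. On the rigorous side, a fermion-induced instability has been proved in a weak coupling, high density scaling limit \cite{Cardenas25}.

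The question we address in this Letter is {\it where, and in what manner, the dilute mixture stops being the ground state of the full Hamiltonian.} We answer it for $M=m_B/m_F\to\infty$ without assuming any form for the ground state. To our knowledge, the resulting power law and the proof of the order of the transition are new.

We take the bosons to be hard spheres of diameter $a_{bb}$. Lengths are measured in units of $a_{bb}$ and energies in units of $\hbar^2/2m_Fa_{bb}^2$. With fermions at $x_i$ and bosons at $y_j$,
\begin{equation}
H=\sum_{i=1}^{N_F}h(x_i)+\frac{T_B}{M},\quad
h=-\Delta+\sum_{j=1}^{N_B}v(x-y_j).
\end{equation}
Here $T_B=-\sum_j\Delta_{y_j}$, and wavefunctions vanish if some $|y_j-y_k|\le1$. The attraction is a square well, $v=-z/r_0^2$ for $|x|<r_0\le1/2$, which is a one-channel model of a broad resonance. We work below its first resonance, where
\begin{equation}
a_{bf}=-r_0\,G\Big(\frac{zM}{M+1}\Big),\quad
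G(z)=\frac{\tan\sqrt z}{\sqrt z}-1 .
\end{equation}
Let $E$ be the ground state energy in a hard-wall cube of volume $\Omega$, and $E_0$ that of the $N_F$ free fermions. Put
\begin{equation}
\ell=M^{1/5},\qquad \alpha=4\pi|a_{bf}|\,\ell^2 .
\end{equation}
We first let $\Omega\to\infty$ at fixed Fermi momentum $k_F$ and any fixed $N_B/N_F$, for instance $N_B=N_F$. We then take
\begin{equation}
M\to\infty,\quad k_F\ell\to0,\quad \frac{|a_{bf}|}{Mr_0}\to0
\label{limit}
\end{equation}
at fixed $\alpha>0$. The resonant case $|a_{bf}|/r_0\to\infty$ is included. The symbol $o(\cdot)$ refers to these limits, and $C$ denotes constants independent of $M$ and of the particle numbers.

We shall prove the following.

(i) {\it Energy.} $M(E-E_0)/N_B$ converges to a universal function $w(\alpha)$, given by Eq.~(\ref{w}).

(ii) {\it First order transition.} There are constants $\alpha_c,\kappa>0$ such that $w(\alpha)=0$ for $\alpha\le\alpha_c$, while
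\begin{equation}
w(\alpha)\le-\kappa\,(\alpha/\alpha_c-1)\quad{\rm for}\ \alpha>\alpha_c .
\label{kink}
\end{equation}
The scaled contact ${\cal C}=-(M/N_B)\,\alpha\,\partial E/\partial\alpha$, which is proportional to Tan's contact per boson \cite{Tan08}, tends to $0$ for $\alpha<\alpha_c$. It is at least $\kappa-o(1)$ for $\alpha>\alpha_c$.

(iii) {\it Threshold.} For $\alpha<\alpha_c$ and large $M$, no cluster of any size has negative energy in free space. For $\alpha>\alpha_c$ such clusters exist. Binding thus sets in at
\begin{equation}
a_{cr}=-\frac{\alpha_c}{4\pi}\,a_{bb}\Big(\frac{m_F}{m_B}\Big)^{2/5}[1+o(1)].
\label{acr}
\end{equation}

(iv) {\it Structure.} Let $p(D)$ be the mean fraction of bosons having another boson within a distance $D$. Taking the limit (\ref{limit}) and then $D\to\infty$, $p$ tends to $0$ for $\alpha<\alpha_c$ and to $1$ for $\alpha>\alpha_c$. Yet for every boson configuration, $h$ has at most $CN_BM^{-3/5}$ bound orbitals.

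We use two standard inequalities. Write $\Tr X_-$ for the sum of the moduli of the negative eigenvalues of $X$, and $\cT(V)=\Tr(-\Delta-V)_-$ in $\mathbb R^3$. For $V\ge0$, the Lieb-Thirring (LT) \cite{LT} and Cwikel-Lieb-Rozenblum (CLR) \cite{CLR} bounds are
\begin{align}
\cT(V)&\le L\int V^{5/2},\\
\#(-\Delta-V<0)&\le L_0\int V^{3/2},
\end{align}
where $\#$ counts eigenvalues.

{\bf Scattering off heavy bosons and the Fermi sea}
We first bound the fermion energy at fixed boson positions. A fixed well has scattering length $-A$, with $A=r_0G(z)$. The expansion $G=\sum_{k\ge1}2z/[z_k(z_k-z)]$, with $z_k=(k-\frac12)^2\pi^2$, gives
\[
1\le \frac{d\ln G}{d\ln z}\le1+\frac{\pi^2}{8}G .
\]
Since $G=o(M)$, a relative change $1/M$ in $z$ changes $\ln G$ by $o(1)$. Hence $A=|a_{bf}|[1+o(1)]$.

Let $f_0$ solve $(-\Delta+v)f_0=0$ with $f_0(\infty)=1$. Then $f_0-1$ is the Coulomb potential of the positive radial charge $|v|f_0/4\pi$, whose total is $A$. So $f_0$ is decreasing, and $f_0\le1+A/r$ with equality for $r\ge r_0$. Define $f=f_0/(1+2A)$ for $r\le1/2$, and $f=1$ otherwise. The balls $B_j$ of radius $1/2$ about the bosons are disjoint. With $J(x)=\prod_jf(x-y_j)\ge1$, integration by parts in each ball gives the identity
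\begin{equation}
\langle J\phi|h|J\phi\rangle=\int J^2|\nabla\phi|^2-g\sum_j\sigma_j(\phi).
\label{identity}
\end{equation}
Here $\sigma_j(\phi)$ is the mean of $|\phi|^2$ on the surface of $B_j$, and
\[
g=\frac{4\pi A}{1+2A}=\frac{\alpha+o(1)}{\ell^2}.
\]
We denote the shell potential $g\sum_j\sigma_j$ by $U$.

Let $\mu$ be the highest occupied level of the free Fermi gas, so that $\mu\to k_F^2$, and let $V=U+\mu(J^2-1)$. Because $J\ge1$, Eq.~(\ref{identity}) and the min-max principle give
\begin{equation}
\#(h<\epsilon)\le
\begin{cases}
\#(-\Delta-U<\epsilon),&\epsilon\le0,\\
\#(-\Delta-V<\epsilon),&0<\epsilon\le\mu .
\end{cases}
\label{count}
\end{equation}
The first line yields $\Tr\,h_-\le\cT(U)$, since removing the walls only lowers eigenvalues.

For $A\le1$ we have $f^2-1\le2A/r^2$ inside a ball. The total weight of $V$ is therefore at most $CgN_B$. The trace and Hardy inequalities in each $B_j$ give $V\le Cg(-\Delta+\chi)$, where $\chi$ is the indicator function of the balls. As $g\to0$, the CLR bound implies
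\begin{equation}
\#(-\tfrac12\Delta-2V<0)\le Cg^{3/2}N_B .
\label{few}
\end{equation}
By Eq.~(\ref{count}) this also bounds $\#(h<0)$, which proves the last statement of (iv).

For the positive levels, let $P$ project on the box modes with kinetic energy below $2\mu$, and let $\bar P=1-P$. The Schwarz inequality gives $V\le2PVP+2\bar PV\bar P$, which decouples the two blocks. On the range of $\bar P$ we have $-\Delta-\epsilon\ge-\Delta/2$, so Eq.~(\ref{few}) bounds the number of levels below $\epsilon$ in that block. In the other block the potential lowers the sum of the levels by at most $2\Tr(PVP)$. This is at most $Cg\mu^{3/2}N_B$, because $P$ has density at most $C\mu^{3/2}$. Thus
\begin{align*}
\int_0^\mu\#(h<\epsilon)\,d\epsilon\le{}&\Tr(-\Delta-\mu)_-\\
&+CN_B(g\mu^{3/2}+\mu g^{3/2}).
\end{align*}
The last term is $o(N_B/M)$ because $k_F\ell\to0$.

For fermions, $\sum_ih(x_i)\ge\mu N_F-\int_{-\infty}^\mu\#(h<\epsilon)d\epsilon$. Also $E_0=\mu N_F-\Tr(-\Delta-\mu)_-$. We obtain
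\begin{equation}
H\ge E_0+K-o\Big(\frac{N_B}{M}\Big),\quad K=\frac{T_B}{M}-\cT(U).
\label{HK}
\end{equation}
In free space, $H\ge K$ holds with no error term and for all particle numbers.

{\bf Energy landscape of self-bound states}
Let $e(n)$ be the ground state energy density of hard spheres with Hamiltonian $T_B$. It is convex and increasing below the close-packing density $n_{cp}$, and we set $e=\infty$ for $n\ge n_{cp}$. The energy of $N$ spheres in a hard-wall cube of side $s-1$ is at least $s^3e(N/s^3)$, since such cubes can be stacked with unit gaps. The difference is $o(s^3)$ as $s\to\infty$, uniformly for densities bounded away from $n_{cp}$ \cite{Ruelle}. Moreover $e(n)/n^2\to4\pi$ as $n\to0$ \cite{Dyson57,LY98}. Consequently
\[
c_2=\inf_n\frac{e(n)}{n^2}>0,\qquad c_*=\inf_n\frac{e(n)}{n^{5/2}}>0 .
\]

For integrable profiles $0\le n(x)<n_{cp}$ define
\begin{equation}
F_\alpha[n]=\int e(n)-\cT(\alpha n),\quad
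w(\alpha)=\inf_{n\ne0}\frac{F_\alpha[n]}{\int n}.
\label{w}
\end{equation}
We study $w$ here, and show in the next two sections that it is the exact limiting energy. The LT bound shows that $w$ is finite, and dilute profiles show that $w\le0$. Now $-\cT(\alpha n)$ is the minimum of $\sum_k\int(|\nabla\phi_k|^2-\alpha n|\phi_k|^2)$ over orthonormal orbitals. So $w$ is an infimum of nonincreasing affine functions of $\alpha$, and is concave, continuous and nonincreasing.

Let $\alpha_c$ be the largest $\alpha$ with $w(\alpha)=0$. By the LT bound, $F_\alpha\ge0$ if $L\alpha^{5/2}\le c_*$. For a constant profile on a large cube, Weyl's law gives $F_\alpha$ per volume as $e(n)-L_{cl}(\alpha n)^{5/2}$, with $L_{cl}=1/15\pi^2$. Therefore
\begin{equation}
(c_*/L)^{2/5}\le\alpha_c\le(c_*/L_{cl})^{2/5}.
\label{bracket}
\end{equation}

A continuous transition would require the bound matter to become arbitrarily dilute near $\alpha_c$. We now exclude this. Fix $\alpha>\alpha_c$ and $0<\delta<1$. Choose a profile with $I=\int n$ and $F_\alpha[n]\le(1-\delta)w(\alpha)I<0$. Let $\rho$ be the total density of the bound orbitals of $-\Delta-\alpha n$.

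Form $n'$ by setting $n$ to zero wherever $e(n)\ge\alpha\rho n$. With the orbitals held fixed this cannot raise the energy, so
\[
w(\alpha)\int n'\le F_\alpha[n']\le F_\alpha[n]\le(1-\delta)w(\alpha)I .
\]
Hence $\int n'\ge(1-\delta)I$. Where $n'\neq0$ we have $c_2n^2<\alpha\rho n$, so $n'\le\alpha\rho/c_2$ everywhere. The CLR and Schwarz inequalities give
\begin{align*}
(1-\delta)I&\le\frac{\alpha}{c_2}\int\rho
\le\frac{L_0\alpha^{5/2}}{c_2}\int n^{3/2}\\
&\le\frac{L_0\alpha^{5/2}}{c_2}\Big(I\int n^2\Big)^{1/2}.
\end{align*}
The mean density seen by a boson, $\int n^2/I$, is thus bounded below however small the binding energy is. Since $F_\alpha[n]<0$,
\[
\alpha\int\rho n>\int e(n)\ge c_2\int n^2\ge\frac{(1-\delta)^2c_2^3}{L_0^2\alpha^5}\,I .
\]
At any $\beta>\alpha$ the same profile and orbitals give $F_\beta[n]\le-(\beta-\alpha)\int\rho n$. Letting $\delta\to0$ and $\alpha\downarrow\alpha_c$ proves Eq.~(\ref{kink}), with $\kappa=c_2^3/(L_0^2\alpha_c^5)$.

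{\bf Boson dynamics and density fluctuations}
We next show that no correlated state does better than Eq.~(\ref{w}). We coarse-grain on a scale between $1$ and $\ell$, in the spirit of Ref.~\cite{LP66}. Dilute regions are treated separately, so that no additive error spoils the threshold (iii).

Let $d_j$ be the distance from boson $j$ to the nearest other boson. A special case of Dyson's lemma \cite{Dyson57,LY98} is
\begin{equation}
T_B\ge\sum_jd_j^{-4}.
\label{dyson}
\end{equation}
To see this, fix all bosons but $j$ and follow a ray from one of them to the edge $R$ of its Voronoi cell. Since $\psi(1)=0$, we have $|\psi(r)|^2\le\int_1^R|\psi'|^2t^2dt$. Integrating with the weight $r^{-4}r^2dr$, and then over rays and cells, gives Eq.~(\ref{dyson}).

Fix $\beta>\alpha$, and choose $0<\delta<1/4$ so that
\begin{equation}
\frac{\alpha(1+\delta)}{(1-2\delta)^2(1-\delta)}<\beta .
\label{delta}
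\end{equation}
We shall then choose a small density $\nu$ and a large length $s\ge1$ with $\nu s^3\ge2$, both independent of $M$. In this section $C$ does not depend on $\delta$, $\nu$ or $s$.

Divide space into cubes $Q$ of side $s$. Call boson $j$ {\it isolated} if $d_j>2s$. Let $N_Q=n_Qs^3$ be the number of non-isolated bosons in $Q$. Call $Q$ {\it dense} if $n_Q\ge\nu$, and {\it sparse} otherwise. Let $n_d(x)$ equal $n_Q$ on dense cubes and zero elsewhere, and define $n_{sp}(x)$ likewise for sparse cubes. A cube with two or more bosons contains no isolated one, so $n_d$ depends only on the total occupation numbers of the cubes.

Consider first the non-isolated bosons. Let $\phi_Q$ be the mean of $\phi$ on $Q$, and $Q^+$ the concentric cube of side $3s$. We use
\[
\sigma_j(\phi)\le(1+\delta)|\phi_Q|^2+(1+\delta^{-1})\,\sigma_j(\phi-\phi_Q).
\]
The trace inequality on the disjoint balls $B_j\subset Q^+$, followed by the Poincar\'e inequality on $Q^+$, gives
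\[
\sum_{j\in Q}\sigma_j(\phi)\le(1+\delta)n_Q\int_Q|\phi|^2+\frac{Cs^2}{\delta}\int_{Q^+}|\nabla\phi|^2 .
\]

For an isolated boson, let $B_j'$ be the ball of radius $d_j/2$ about $y_j$. These balls are disjoint. Along a ray, $|\phi(\frac12)-\phi(r)|^2\le2\int_{1/2}^r|\phi'|^2t^2dt$. Averaging over $B_j'\setminus B_j$ gives
\[
\sigma_j(\phi)\le C\int_{B_j'}\big(|\nabla\phi|^2+d_j^{-3}|\phi|^2\big).
\]
Since $g\to0$, the last two bounds show that for large $M$
\begin{align*}
U&\le-\delta\Delta+(1+\delta)g\,n_d+W,\\
W&=2g\,n_{sp}+Cg\sum_{j\ {\rm isolated}}d_j^{-3}\,1_{B_j'} .
\end{align*}
We assign a further fraction $\delta$ of the fermion kinetic energy to $W$. From $\Tr(X+Y)_-\le\Tr X_-+\Tr Y_-$ and the LT bound,
\begin{equation}
\cT(U)\le\cT\Big(\frac{1+\delta}{1-2\delta}\,g\,n_d\Big)+L\delta^{-3/2}\int W^{5/2}.
\label{split}
\end{equation}

The last term is small compared with $T_B/M$. The balls of radius $d_j/2$ about the non-isolated bosons of $Q$ are disjoint and lie in $Q^+$, so $\sum_{j\in Q}d_j^3\le Cs^3$. Jensen's inequality then gives $s^3n_Q^{7/3}\le C\sum_{j\in Q}d_j^{-4}$. In sparse cubes $n_Q^{5/2}\le\nu^{1/6}n_Q^{7/3}$, and for isolated bosons $d_j^{-9/2}\le s^{-1/2}d_j^{-4}$. Hence
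\[
\int W^{5/2}\le Cg^{5/2}(\nu^{1/6}+s^{-1/2})\sum_jd_j^{-4}.
\]
Now $g^{5/2}\le C/M$. For small $\nu$ and large $s$, Eq.~(\ref{dyson}) bounds the last term of Eq.~(\ref{split}) by $\delta T_B/M$.

It remains to bound $T_B$ by the sum of the ground state energies of the dense cubes with free (Neumann) boundaries. In each cube, localize every boson with smooth functions $\chi_1^2+\chi_2^2=1$. We take $\chi_1=0$ within a distance $1/2$ of the faces and $\chi_1=1$ beyond a distance $1$. The hard cores allow at most $Cs^2$ bosons in this boundary layer. The localization therefore costs at most $Cs^2$, and it confines at least $N_Q-Cs^2$ bosons to a hard-wall cube of side $s-1$. The energy of $Q$ is thus at least
\[
s^3\big[e(n_Q-C/s)-C/s\big]\ge s^3e\big((1-\delta)n_Q\big).
\]
The last step holds for large $s$, because convexity gives $e((1-\frac\delta2)n)\ge e((1-\delta)n)+\frac\delta2e(\frac\nu2)$ for $n\ge\nu$.

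We apply this to a fraction $1-2\delta$ of $T_B$. Put $m=(1-2\delta)(1-\delta)n_d$. Convexity of $e$ and Eqs.~(\ref{delta}) and (\ref{split}) give
\[
K\ge\frac{\delta T_B}{M}+\frac1M\int e(m)-\cT(\beta\ell^{-2}m).
\]
Rescale lengths by $\ell$. Because $M=\ell^5$, the last two terms equal $\ell^{-2}F_\beta[m(\ell\,\cdot)]$, which is at least $\ell^{-5}w(\beta)\int m$. Let $N_d\le N_B$ be the number of bosons in dense cubes. Since $w\le0$ and $\int m\le N_d$,
\begin{equation}
MK\ge\delta T_B+w(\beta)N_d .
\label{lower}
\end{equation}
This holds for all large $M$, uniformly in $N_B$. With Eq.~(\ref{HK}) and $\beta\downarrow\alpha$ it proves the lower bound in (i). For $\alpha<\beta<\alpha_c$ it gives $H\ge K\ge0$ in free space, which is the first half of (iii).

{\bf Trial states and recoil effects}
For the upper bound, take a nearly optimal profile in Eq.~(\ref{w}). We approximate its bound orbitals by real, smooth, compactly supported orthonormal functions $\phi_1,\dots,\phi_q$, where $q=0$ is allowed. We also restrict $n$ to a large cube and multiply it by a factor slightly below one, so that $\sup n<n_{cp}$. For any $\delta>0$ this can be done so that
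\[
\int e(n)+\sum_k\int(|\nabla\phi_k|^2-\alpha n\phi_k^2)\le[w(\alpha)+\delta]\int n .
\]
Constants may now depend on $n$ and the $\phi_k$.

Use cubes of side $s=\sqrt\ell$. In each, place $\lfloor\int_Qn(x/\ell)dx\rfloor$ bosons in the ground state of the concentric hard-wall cube of side $s-1$. The symmetrized product $\Phi$ contains $N_1=\ell^3[\int n+o(1)]$ bosons. By Jensen's inequality, $\langle T_B\rangle_\Phi\le\ell^3[\int e(n)+o(1)]$.

Let $\Xi$ be the normalized Slater determinant of the orbitals $\psi_k=\ell^{-3/2}J(x)\phi_k(x/\ell)$. Since $\int(J^2-1)\le CgN_1$, their overlap matrix is $\delta_{kl}+O(g)$. The $\phi_k(x/\ell)$ vary by $o(1)$ across a cube, so Eq.~(\ref{identity}) gives
\[
\ell^2\langle\psi_k|h|\psi_l\rangle=\int(\nabla\phi_k\cdot\nabla\phi_l-\alpha n\phi_k\phi_l)+o(1).
\]
Both estimates are uniform over the boson configurations in $\Phi$.

Our trial state is $\Phi\,\Xi$. As $\Xi$ is real and normalized for each configuration, $T_B$ produces no cross term. It produces only the recoil energy $M^{-1}\sum_j\|\nabla_{y_j}\Xi\|^2$, averaged over $|\Phi|^2$. Since the overlap matrix is close to the identity,
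\[
\|\nabla_{y_j}\Xi\|^2\le C\sum_k\|\nabla_{y_j}\psi_k\|^2\le C\ell^{-3}\int|\nabla f_0|^2 .
\]
The scattering equation gives
\[
\int|\nabla f_0|^2=\int|v|f_0(f_0-1)\le4\pi Af_0(0),
\]
and $f_0(0)=1/\cos\sqrt z\le\frac\pi2(1+A/r_0)$. The recoil energy is therefore at most $CA(1+A/r_0)/M$, which is $o(\ell^{-2})$ by Eq.~(\ref{limit}).

We have built a cluster of size $C\ell$ with energy at most $N_1[w(\alpha)+\delta+o(1)]/M$. For $\alpha>\alpha_c$ and small $\delta$ this is negative, which completes (iii).

Now stack $\lfloor N_B/N_1\rfloor$ copies, with unit gaps, in a slab of volume $CN_B$. The fewer than $N_1$ leftover bosons cost a non-extensive energy. Put the remaining fermions in a Fermi sea in the rest of the box. Attraction between different pieces only lowers the energy. The excluded volume raises the energy of the sea by at most $Ck_F^5N_B=o(N_B/M)$. Letting $\delta\to0$ proves (i).

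{\bf Contact, clustering and the critical line}
The energy is concave in $z$, since $z$ enters $H$ linearly. The function $z(\alpha)$ obeys $|d\ln z'/d\ln\alpha|=GG''/G'^2$. This is bounded on $(0,\pi^2/4)$, since it is continuous and tends to $0$ and $2$ at the two ends. Concavity and (i) then give, for small $t$ of either sign,
\[
w(\alpha+\alpha t)-w(\alpha)\le-{\cal C}\,t\,[1+O(t)]+o(1).
\]
Every limit point of ${\cal C}$ thus lies between the two one-sided values of $-\alpha w'(\alpha)$. These vanish for $\alpha<\alpha_c$. For $\alpha>\alpha_c$ they are at least $\kappa$, by Eq.~(\ref{kink}) and concavity. This completes (ii).

For (iv), we take the ground state average of Eqs.~(\ref{HK}) and (\ref{lower}) and use (i). If $\alpha<\beta<\alpha_c$, then $\langle T_B\rangle/N_B\to0$. Equation (\ref{dyson}) gives $p(D)\le D^4\langle T_B\rangle/N_B\to0$. If $\alpha>\alpha_c$, then
\[
p(2s)\ge\frac{\langle N_d\rangle}{N_B}\ge\frac{w(\alpha)}{w(\beta)}-o(1),
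\]
and the ratio tends to one as $\beta\downarrow\alpha$.

Finally we evaluate Eq.~(\ref{bracket}). The sharp one-dimensional LT constant for the sum of eigenvalues is $4/(3\sqrt3\pi)$, also for operator-valued potentials \cite{Read26}. This is $2/\sqrt3$ times the semiclassical value, and the ratio carries over to higher dimensions \cite{DLL08}. Thus $L\le(2/\sqrt3)L_{cl}$, and the two sides of Eq.~(\ref{bracket}) differ by less than $6\%$. With the value $L=L_{cl}$ conjectured by Lieb and Thirring they would coincide, and a uniform liquid would be optimal.

The Monte Carlo energies of Ref.~\cite{Giorgini99} give $e/n^{5/2}\approx180$, $120$, $115$, $122$ and $139$ at $n=0.01$, $0.05$, $0.1$, $0.166$ and $0.244$. Taking $c_*\approx115$, the only numerical input of this Letter, we find
\begin{equation}
a_{cr}\approx-(3.7\text{--}3.9)\,a_{bb}\,(m_F/m_B)^{2/5}.
\label{number}
\end{equation}
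The minimum lies near $na_{bb}^3=0.1$. With mean-field repulsion $e=4\pi n^2$, or with the Lee-Huang-Yang term added, $e/n^{5/2}$ has no minimum at finite density. The equations of state used in Refs.~\cite{Rakshit19,Foster26} therefore cannot describe this limit.

In the regime (\ref{limit}), $k_F|a_{cr}|=o(M^{-3/5})$, far below the logarithmic scale of Ref.~\cite{Song10}. The transition also precedes the mean-field instability of the uniform mixture \cite{Viverit00}, which occurs at $a_{bf}^2\simeq2\pi a_{bb}/(Mk_F)$, i.e. at $\alpha\sim(k_F\ell)^{-1/2}\to\infty$. It precedes the appearance of dimers and Efimov trimers as well. By Eq.~(\ref{few}), binding even one fermion near $a_{cr}$ takes at least of order $M^{3/5}$ bosons.

Our results are asymptotic. At finite $M$ they show that the contact rises across a window whose relative width vanishes as $M\to\infty$. They do not establish a singularity at fixed $M$. For $^{133}$Cs-$^{6}$Li, Eq.~(\ref{number}) gives $|a_{cr}|\approx1.1a_{bb}$, against $2.8a_{bb}$ in Ref.~\cite{Rakshit19}. There $|a_{bf}|/a_{bb}$ is not small, and we claim no quantitative accuracy. We have not proved condensation in either phase, and we do not treat the metastable polaron and molecule branches reached in fast sweeps \cite{Duda23}.

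In conclusion, we have obtained the limiting ground state energy of an attractive Fermi-Bose mixture with heavy bosons. The dilute mixture does end in a first order transition at a negative scattering length, as Ref.~\cite{Song10} anticipated. The critical scattering length, however, scales as $a_{bb}(m_F/m_B)^{2/5}$, and the state beyond it is dense bosonic matter held together by a small fraction of the fermions.

\end{document}
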